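\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sweep}{sweep}
\newcommand{\app}{\mathbin{+\mkern-7mu+}}
\newenvironment{runningexample}
{\par\medskip\noindent\textbf{The running example.}}{\par\medskip}

\title{Two Sweeps in Robinson Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dissimilarity space $(X,d)$ on $n$ points is \emph{Robinson} if its
points can be ordered so that $d(x,z)\ge\max\{d(x,y),d(y,z)\}$ whenever
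$x<y<z$. Carmona, Chepoi, Naves, and Pr\'ea computed such an order in
optimal $O(n^2)$ time by developing a structure theory of
\emph{mmodules}, the sets whose points are equidistant from each outside
point. We give a short, self-contained proof of the same bound. One
partition refinement procedure is run twice. After the first run, the
last point of each mmodule can begin a Robinson ordering of that mmodule.
The second run breaks its ties with these points and returns the required
order. The only structural ingredient is one exchange lemma, and the only
data structure is the list.
\end{abstract}

\section{Introduction}

Seriation is the task of arranging objects on a line, knowing only their
pairwise dissimilarities, so that similar objects end up close together.
In the model proposed by Robinson \cite{Ro} for dating archaeological
deposits, the dissimilarity from an object may never decrease as one walks
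away from it along the line. An arrangement of this kind is called a
\emph{compatible order}. The main theorem of Carmona, Chepoi, Naves, and
Pr\'ea \cite{CCNP} provides a deterministic algorithm which finds a
compatible order of $n$ objects in $O(n^2)$ time whenever one exists. In
this paper we obtain the same guarantee, in the same generality, with a
different algorithm and a much shorter proof.

\subsection{Related work}

Mirkin and Rodin \cite{MiRo} solved the problem in $O(n^4)$ time. The
bound was lowered to $O(n^3)$ by Chepoi and Fichet \cite{ChFi}, who
combined partition refinement with divide-and-conquer, and to
$O(n^2\log n)$ by Seston \cite{Se}. A spectral method is due to Atkins,
Boman, and Hendrickson \cite{ABH}. Pr\'ea and Fortin \cite{PrFo} were the
first to reach $O(n^2)$, relying on the PQ-trees of Booth and Lueker
\cite{BoLu}.

The simplest earlier optimal algorithm known to us is that of \cite{CCNP};
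see \cite{CCNP2} for its relation to PQ-trees and \cite{ThTo} for a recent
account of the literature. It picks a point $p$, computes the maximal
mmodules avoiding $p$ (the copoints), and sorts them recursively. Since
$p$ may lie in the middle of the order, it must then cut some copoints in
two, order an extended quotient space by proximity to $p$, and decide on
which side of $p$ each piece lies. Most of the proof is devoted to these
three steps. All three disappear if one starts from an endpoint.

Laurent and Seminaroti \cite{LaSe} call the endpoints of compatible orders
\emph{anchors}. Using a characterization of anchors by paths avoiding a
vertex, they proved that their Similarity-First Search, a weighted form of
LexBFS, always finishes at an anchor. Following Corneil's algorithm for
unit interval graphs \cite{Co}, they repeat the search and break ties in
favor of the point that came last in the previous run. This can require
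$n-1$ runs, and their time bound is $O(n^2+nm\log n)$ for a similarity
matrix with $m$ nonzero entries. We borrow their tie-breaking rule, and
Proposition~\ref{prop:first} is a counterpart of their theorem on the last
point, with a different proof. Unlike their search, our procedure refines
a class by the points on \emph{both} of its sides, so that ties arise only
in mmodules.

The plan of our algorithm comes from the transitive orientation of graphs.
McConnell and Spinrad \cite{McSp1,McSp2} orient a prime comparability
graph by two runs of ordered vertex partitioning, the first of which finds
a source. Habib, McConnell, Paul, and Viennot \cite{HMPV} deal with
modules by splitting off their last vertex in a preliminary LexBFS order.
From \cite{CCNP} we take the notion of mmodule and the recursive form of
refinement with two lists of pending pivots. Our contribution is to show
that this plan succeeds in every Robinson space, for elementary reasons.
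No result of the cited papers is used in the proofs.

\subsection{Paper's organization}

Section~\ref{s:prelim} fixes the terminology. Section~\ref{s:mmodules}
contains the exchange lemma. In Section~\ref{s:sweeps} we define sweeps
and prove that two of them produce a compatible order.
Section~\ref{s:algo} implements a sweep in quadratic time and deduces the
main theorem.

\section{Preliminaries}\label{s:prelim}

\subsection{Robinson dissimilarities}

A \emph{dissimilarity space} $(X,d)$ consists of a set $X$ of $n\ge1$
points and a symmetric map $d:X^2\to\mathbb R_{\ge0}$ vanishing on the
diagonal. Distinct points may be at distance $0$, and arbitrary ties
between distances are allowed. The largest distance between points of a
nonempty set $Y\subseteq X$ is denoted by $\diam(Y)$. All orders are
total, and an \emph{interval} of an order is a set of consecutive points.

\begin{definition}[Robinson space, anchor]
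An order $<$ on $X$ is \emph{compatible} if
\[
d(x,z)\ge\max\{d(x,y),d(y,z)\}\qquad\text{for all } x<y<z,
\]
and $(X,d)$ is \emph{Robinson} if it has such an order. An \emph{anchor}
of a set $Y\subseteq X$ is a point which comes first in some compatible
order of the subspace $(Y,d)$.
\end{definition}

Compatibility is preserved by reversal and by restriction to a subset. In
a compatible order, $d(z,\cdot)$ is nondecreasing as one moves away from
$z$ in either direction. Hence, for $r>0$, the \emph{open ball}
$\{x: d(z,x)<r\}$ is an interval containing $z$.

\subsection{Lists and ordered partitions}

The input is the distance matrix. Reading an entry and comparing two
entries take constant time, and we perform no other operation on
distances. Orders are stored as linked lists; $[\,]$ is the empty list and
$\app$ is concatenation.

An \emph{ordered partition} of $X$ is a sequence $(B_1,\dots,B_m)$ of
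disjoint nonempty \emph{classes} with union $X$. An order $<$
\emph{agrees} with it if $x<y$ whenever $x\in B_i$, $y\in B_j$, and $i<j$.
In that case each class is an interval of $<$.

\subsection{The running example}

We illustrate the arguments on the space of Figure~\ref{fig:example}.

\begin{figure}[htbp]
\[
\begin{array}{c|cccccc}
 &1&2&3&4&5&6\\ \hline
1&0&2&3&3&2&1\\
2& &0&4&3&2&2\\
3& & &0&4&3&3\\
4& & & &0&3&3\\
5& & & & &0&1\\
6& & & & & &0
\end{array}
\qquad\qquad
\begin{array}{c|cccccc}
 &3&1&6&5&2&4\\ \hline
3&0&3&3&3&4&4\\
1& &0&1&2&2&3\\
6& & &0&1&2&3\\
5& & & &0&2&3\\
2& & & & &0&3\\
4& & & & & &0
\end{array}
\]
\caption{A Robinson space as given (left) and in a compatible order
(right).}
\label{fig:example}
\end{figure}

\section{Mmodules in Robinson spaces}\label{s:mmodules}

In this section we show how an anchor of an mmodule can be moved within a
compatible order of the whole space.

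\begin{definition}[Mmodule \cite{CCNP}]
A point $z$ \emph{distinguishes} a set $S$ if $d(z,\cdot)$ is not constant
on $S$. A set $M\subseteq X$ is an \emph{mmodule} if no point of
$X\setminus M$ distinguishes it.
\end{definition}

It is immediate that $X$, the singletons, and the intersection of two
mmodules are mmodules, and that an mmodule remains one in every subspace
containing it.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $<$ be a compatible order of $(X,d)$ and let $M$ be a nonempty
mmodule. Let $J$ be the longest interval of $<$ which starts at the first
point of $M$ and is contained in $M$. If $a\in J$ is an anchor of $M$,
then the points of $J$ can be permuted among themselves so that $a$ comes
first in $J$ and the order of $X$ remains compatible.
\end{lemma}

\begin{proof}
Take a compatible order $<'$ of $M$ starting with $a$, and rearrange $J$
according to $<'$. A triple with at most one point in $J$ is still ordered
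by $<$, and a triple inside $J$ is ordered by $<'$. It remains to check
the triples formed by two points $x<'y$ of $J$ and a point $z\notin J$.

A point $w\notin M$ does not lie between two points $u,v\in J$ in $<$.
Thus $d(u,v)\le\max\{d(u,w),d(v,w)\}=d(x,w)$, which gives
\begin{equation}\label{eq:diam}
\diam(J)\le d(x,w)\qquad\text{for all } w\notin M.
\end{equation}
If $z\notin M$, we obtain $d(x,y)\le d(x,z)=d(y,z)$, and this suffices on
whichever side of $J$ the point $z$ lies.

If $z\in M$, then $z$ lies after $J$, and by the maximality of $J$ some
$w\notin M$ satisfies $x<w<z$. By \eqref{eq:diam},
\[
d(x,z)\ge d(x,w)\ge\diam(J)\ge d(x,y).
\]
We also need $d(x,z)\ge d(y,z)$. If $y<'z$, this follows from $x<'y<'z$.
Otherwise $a<'z<'y$, and then $d(y,z)\le d(a,y)\le\diam(J)\le d(x,z)$.
\end{proof}

\begin{corollary}\label{cor:exchange}
Let $<$ be a compatible order of $(X,d)$ and let $a$ be an anchor of an
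mmodule $M$.
\begin{itemize}
\item[(i)] If $M$ is an interval of $<$, then its points can be permuted
so that $a$ comes first in $M$ and the order of $X$ remains compatible.
\item[(ii)] If $X\setminus M$ is a nonempty interval of $<$, then $a$ is
an anchor of $X$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Lemma~\ref{lem:exchange} with $J=M$. For (ii), reverse $<$
if necessary so that $a$ precedes $X\setminus M$. Then $J$ consists of all
points preceding $X\setminus M$, and the lemma moves $a$ to the front of
$X$.
\end{proof}

\begin{runningexample}
The sets $\{1,5\}$ and $\{1,5,6\}$ are mmodules. The first is not an
interval of any compatible order, because $6$ must lie between $1$ and
$5$. Its complement in $\{1,5,6\}$ is an interval, so by (ii) both $1$ and
$5$ are anchors of $\{1,5,6\}$.
\end{runningexample}

\section{Sweeps}\label{s:sweeps}

In this section we define the refinement procedure and determine what its
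first and second runs achieve.

\begin{definition}[Sweep]\label{def:sweep}
Let $\sigma$ be an order on a dissimilarity space $(X,d)$. A \emph{sweep
of $\sigma$} starts from the ordered partition $(X)$. As long as some
class $B$ has at least two points, it replaces $B$ in place by two
consecutive classes $B',B''$, as follows.
\begin{itemize}
\item \emph{Forced split.} If $B$ is not an mmodule, choose a \emph{pivot}
$z\notin B$ distinguishing $B$, and let $F$ be the set of points of $B$
farthest from $z$. Put $(B',B'')=(B\setminus F,F)$ if the class of $z$
precedes $B$, and $(B',B'')=(F,B\setminus F)$ if it follows $B$.
\item \emph{Free split.} If $B$ is an mmodule, let $b$ be the last point
of $B$ in $\sigma$, and put $(B',B'')=(\{b\},B\setminus\{b\})$.
\end{itemize}
After $n-1$ splits all classes are singletons. The order they form is the
\emph{output} of the sweep.
\end{definition}

The output agrees with every ordered partition met during the sweep. The
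next two propositions hold for all choices of classes and pivots.

\subsection{The first sweep}

Call an order $\tau$ on $X$ \emph{anchored} if, for every nonempty mmodule
$M$, the last point of $M$ in $\tau$ is an anchor of $M$.

\begin{proposition}\label{prop:first}
In a Robinson space, the output $\tau$ of any sweep is anchored.
\end{proposition}

\begin{proof}
Let $a$ be the last point in $\tau$ of an mmodule $M$. We show by
induction on $|M|$ that $a$ is an anchor of $M$; we may assume $|M|\ge2$.
During the sweep, follow the intersection of $M$ with the class containing
$a$, and let
\[
M=S_0\supsetneq S_1\supsetneq\dots\supsetneq S_k=\{a\}
\]
be its successive values. Call \emph{step $i$} the split of a class $B$
into $(B',B'')$ which turns $S_i=M\cap B$ into $S_{i+1}$. Both $B'$ and
$B''$ meet $M$. Since $a$ is the last point of $M$ in $\tau$, we have
$S_{i+1}=M\cap B''$, and no class after $B$ meets $M$.

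If step $i$ is free, then $S_i$ is an mmodule, being the intersection of
two mmodules, and $S_i\setminus S_{i+1}$ is a single point.

If step $i$ is forced, then its pivot $z\notin S_i$ distinguishes $S_i$,
because $S_i$ meets both $F$ and $B\setminus F$. Hence $S_i$ is not an
mmodule. Moreover $z\in M$, because $M$ is an mmodule. Therefore the class
of $z$ precedes $B$, and $B''=F$. With $r=\max_{x\in B}d(z,x)>0$, this
means that
\begin{equation}\label{eq:ball}
M\setminus S_{i+1}=(M\setminus S_i)\cup\{x\in M: d(z,x)<r\},
\end{equation}
where both sets on the right contain $z$.

Let $j\ge1$ be the least index for which $S_j$ is an mmodule; it exists
because $S_k$ is a singleton. By the above, step $0$ is free and steps
$1,\dots,j-1$ are forced. Fix a compatible order of $(M,d)$. The singleton
$M\setminus S_1$ is an interval of this order. Open balls are intervals,
and so is the union of two intersecting intervals. Hence \eqref{eq:ball}
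shows successively that $M\setminus S_2,\dots,M\setminus S_j$ are
intervals. By the induction hypothesis, $a$ is an anchor of $S_j$. By
Corollary~\ref{cor:exchange}(ii), applied to the mmodule $S_j$ of $(M,d)$,
it is an anchor of $M$.
\end{proof}

\subsection{The second sweep}

\begin{proposition}\label{prop:second}
In a Robinson space, the output of any sweep of an anchored order is
compatible.
\end{proposition}

\begin{proof}
It suffices to show that at every moment some compatible order agrees with
the current ordered partition. This is true of the initial partition
$(X)$. Suppose that $<$ is such an order when a class $B$ is about to be
split.

Consider a forced split with pivot $z$. If $z$ precedes $B$, then
$d(z,\cdot)$ is nondecreasing along $B$ in $<$, so $F$ is a final segment
of $B$. Symmetrically, if $z$ follows $B$, then $F$ is an initial segment
of $B$. In both cases $<$ agrees with the new partition.

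In a free split, $B$ is both an mmodule and an interval of $<$, and $b$ is
an anchor of $B$ by hypothesis. Corollary~\ref{cor:exchange}(i) then gives
a compatible order which agrees with the new partition.
\end{proof}

\section{A two-sweep algorithm}\label{s:algo}

\subsection{The algorithm}

Algorithm~\ref{alg:sweep} carries out a sweep recursively. Together with a
class $B$, it receives the lists $L$ and $R$ of pending pivots to the left
and to the right of $B$. A pivot is discarded once it fails to distinguish
$B$. The sublists $F,B',B''$ keep the order they have in $B$.

\begin{algorithm}[htbp]
\caption{$\sweep(L,B,R)$}\label{alg:sweep}
\begin{algorithmic}[1]
\State \textbf{if} $|B|=1$ \textbf{then return} $B$ \label{l:base}
\If{$L$ and $R$ are both empty}
  \State $B'\gets[\,\text{the last element of }B\,]$ \label{l:free}
  \Comment{free split}
\Else
  \State $z\gets$ the first element of $R$, or of $L$ if $R$ is empty
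  \State $F\gets$ the points of $B$ farthest from $z$
  \State \textbf{if} $F=B$ \textbf{then return}
     $\sweep(L\setminus\{z\},B,R\setminus\{z\})$ \label{l:drop}
  \State $B'\gets F$ if $z$ came from $R$, and $B'\gets B\setminus F$
     otherwise \label{l:forced} \Comment{forced split}
\EndIf
\State $B''\gets B\setminus B'$
\State \textbf{return}
  $\sweep(L,B',B''\app R)\app\sweep(B'\app L,B'',R)$ \label{l:split}
\end{algorithmic}
\end{algorithm}

Given $X$ as a list in arbitrary order, the whole algorithm is
\begin{equation}\label{eq:main}
\sweep\bigl([\,],\ \sweep([\,],X,[\,]),\ [\,]\bigr).
\end{equation}

\subsection{Complexity and correctness of the algorithm}

\begin{lemma}\label{lem:time}
For any dissimilarity space $(X,d)$ and any order $\sigma$ on $X$, the
call $\sweep([\,],\sigma,[\,])$ returns the output of a sweep of $\sigma$
in $O(n^2)$ time.
\end{lemma}

\begin{proof}
View Line~\ref{l:split} as replacing the class $B$ by $(B',B'')$ in an
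ordered partition, initially $(X)$. Every call satisfies the following
invariant: the points of $L$ precede the class $B$, those of $R$ follow
it, and no point outside $L\cup B\cup R$ distinguishes $B$. Indeed, this
holds initially, Line~\ref{l:drop} discards a point which does not
distinguish $B$, and Line~\ref{l:split} shrinks $B$ while moving the other
part to the appropriate list. Consequently, Line~\ref{l:free} is reached
only when $B$ is an mmodule, and Lines~\ref{l:free} and~\ref{l:forced}
perform the two splits of Definition~\ref{def:sweep}.

We count the cost of each call without its recursive calls. There are
$n-1$ calls which split a class, each costing $O(n)$, and $n$ calls which
stop at Line~\ref{l:base}. Any other call returns at Line~\ref{l:drop} and
costs $O(|B|)$, since $z$ is removed from the head of its list. Charge
this cost to the ordered pairs $(z,x)$ with $x\in B$. For a fixed $x$, the
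calls with $x\in B$ form a path in the recursion tree. Along this path the
set $L\cup B\cup R$ never grows, and it loses $z$ when $(z,x)$ is charged.
So each pair is charged at most once, and the total is $O(n^2)$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every Robinson space $(X,d)$ on $n$ points, the algorithm
\eqref{eq:main} returns a compatible order in $O(n^2)$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:time}, both calls perform sweeps and take $O(n^2)$ time.
The inner call returns an anchored order by Proposition~\ref{prop:first},
so the outer call returns a compatible order by
Proposition~\ref{prop:second}.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:time}, the algorithm returns some order $x_1,\dots,x_n$
in $O(n^2)$ time on every dissimilarity space. This order is compatible
exactly when $d(x_i,x_j)\ge\max\{d(x_{i+1},x_j),d(x_i,x_{j-1})\}$ for all
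$i<j$. Checking these inequalities therefore recognizes Robinson spaces in
$O(n^2)$ time.
\end{remark}

\begin{runningexample}
Starting from the list $[1,2,3,4,5,6]$, the two sweeps make the following
splits.
\[
\begin{array}{ll@{\qquad\qquad}ll}
\multicolumn{2}{l}{\text{First sweep}}&
\multicolumn{2}{@{}l}{\text{Second sweep}}\\[2pt]
\text{free}    & 6\mid 1\,2\,3\,4\,5 &
\text{free}    & 3\mid 6\,2\,5\,1\,4\\
\text{pivot }6 & 6\mid 1\,2\,5\mid 3\,4 &
\text{pivot }3 & 3\mid 6\,5\,1\mid 2\,4\\
\text{pivot }3 & 6\mid 2\mid 1\,5\mid 3\,4 &
\text{free}    & 3\mid 1\mid 6\,5\mid 2\,4\\
\text{free}    & 6\mid 2\mid 5\mid 1\mid 3\,4 &
\text{pivot }1 & 3\mid 1\mid 6\mid 5\mid 2\,4\\
\text{pivot }2 & 6\mid 2\mid 5\mid 1\mid 4\mid 3 &
\text{pivot }6 & 3\mid 1\mid 6\mid 5\mid 2\mid 4
\end{array}
\]
The first output is not compatible, since $d(6,5)<d(6,2)$. It does supply
the anchor $3$ of $X$ and the anchor $1$ of $\{1,5,6\}$, with which the
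second sweep reaches the order of Figure~\ref{fig:example} (right).
\end{runningexample}

\section{Conclusion}

A compatible order of a Robinson space can be found in quadratic time by
running one refinement procedure twice. Forced splits never contradict a
compatible order that agrees with the current partition. The only real
decision is thus where to begin an mmodule, and one preliminary sweep
settles it for all mmodules at once. For this reason the proof needs none
of the copoint classification, admissible holes, extended quotients,
proximity orders, and auxiliary graphs of \cite{CCNP}. Splitting each
class into just two parts also removes the balanced search trees and the
recurrence used there for the running time.

Like the algorithm of \cite{CCNP}, ours returns a single compatible order.
For a representation of all of them we refer to \cite{CCNP2,PrFo}.

\end{document}
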